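\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Conjecture}{Conjecture}
\renewcommand{\theConjecture}{\Alph{Conjecture}}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title[Componentwise linear support-two ideals]{Componentwise linear support-two ideals and the Kumar--Nanduri--Saha conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a monomial ideal whose minimal generators involve at most two variables each. We prove that $I$ is componentwise linear if and only if it has linear quotients. Moreover, every obstruction to these properties either involves at most four variables or is an anticycle with one weighted vertex. For edge ideals of weighted oriented graphs, we characterize componentwise linearity in terms of the graph and show that it is equivalent to vertex splittability. This proves a conjecture of Kumar, Nanduri and Saha.
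\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field and $S=K[x_1,\ldots,x_n]$, with the standard grading. Fr\"oberg \cite{Fr} proved that the edge ideal $I(G)$ of a graph $G$ has a linear resolution precisely when $G$ is cochordal. Herzog, Hibi and Zheng \cite{HHZ} added that a quadratic monomial ideal with a linear resolution has linear quotients. For ideals generated in several degrees, the role of linear resolutions is played by componentwise linearity \cite{HH99}. Every monomial ideal satisfies
$$
\text{vertex splittable}\ \Longrightarrow\ \text{linear quotients}\ \Longrightarrow\ \text{componentwise linear},
$$
by \cite[Theorem 2.4]{MK} and \cite[Theorem 8.2.15]{HHBook}. Both implications can be reversed for edge ideals \cite{MK}. This fails already for squarefree cubics. If $\operatorname{char}K\ne2$, the Stanley--Reisner ideal of the six-vertex projective plane has a linear resolution, but it does not have linear quotients, see \cite{Re}.

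A much studied extension of edge ideals attaches to a weighted oriented graph $D$ the ideal $I(D)$ generated by the monomials $zy^{w(y)}$, where $z\to y$ runs over the arcs of $D$ and $w(y)$ is the weight of $y$, see \cite{HLMRV,PRT}. With nontrivial weights these ideals seldom have a linear resolution \cite{BDS}, so one asks when they are componentwise linear. Kumar, Nanduri and Saha \cite{KNS} showed that the underlying graph must then be cochordal. Their results and computations led them to the following

\begin{Conjecture}\label{ConjA}
For the edge ideal of a weighted oriented graph, being componentwise linear, having linear quotients and being vertex splittable are equivalent.
\end{Conjecture}

They proved the equivalence when the underlying graph is bipartite or chordal, when all vertices of weight greater than one are sinks, and when there is at most one such vertex.

We work in a larger class. We call a monomial ideal a \emph{support-two ideal} if each of its minimal generators involves at most two variables. The exponents are arbitrary, and one pair of variables may carry many generators. The class contains the quadratic monomial ideals, the edge ideals of weighted oriented graphs and of edge-weighted graphs, and all monomial ideals in two variables. In two variables, Dao and Suresh-Babu \cite{DS} proved that componentwise linear monomial ideals have linear quotients. Support-two ideals are also the subject of a recent preprint of Kumar and Saha \cite{KS}, whose title announces an analogue of Fr\"oberg's theorem and a classification of the linear ones. We have not seen its full text, and we claim no novelty for the necessary conditions below or for ideals generated in one degree.

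Section \ref{sec1} collects the facts on restrictions of monomial ideals and on chordal graphs that we need.

In Section \ref{sec2} we prove that every componentwise linear support-two ideal has linear quotients (Theorem \ref{Thm:main}). The same theorem gives a criterion in the style of Fr\"oberg: it suffices to examine the restrictions to four variables and to exclude anticycles with one weighted vertex. In particular, componentwise linearity does not depend on $K$ in this class. Soleyman Jahan and Zheng \cite{SJZ} asked whether componentwise linear quotients imply linear quotients. The answer is negative in general \cite{MiSa}, and Corollary \ref{Cor:field} shows that it is positive for support-two ideals.

In Section \ref{sec3} we prove Conjecture \ref{ConjA}, and we describe the graphs which have the three properties (Theorem \ref{Thm:oriented}). Example \ref{Ex:digon} shows that vertex splittability can fail as soon as one pair of opposite arcs is allowed.

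\section{Restrictions of componentwise linear ideals}\label{sec1}

This section fixes the notation and provides four lemmas. For a monomial ideal $I$ we write $\G(I)$ for its set of minimal monomial generators. The ideal $I_{\le d}$ is generated by the elements of $\G(I)$ of degree at most $d$, and $I_{\langle d\rangle}$ is generated by all monomials of degree $d$ in $I$. We put $\reg(0)=-\infty$.

The ideal $I$ is \emph{componentwise linear} if every nonzero $I_{\langle d\rangle}$ has a linear resolution. Since $I_{\langle d\rangle}$ is the truncation of $I_{\le d}$ in degrees at least $d$, it follows from \cite{EG} that
\begin{equation}\label{eq:cl}
I\text{ is componentwise linear}\quad\Longleftrightarrow\quad \reg I_{\le d}\le d\ \text{ for all }d.
\end{equation}

The ideal $I$ has \emph{linear quotients} if $\G(I)$ has an order $g_1,\ldots,g_s$ in which every colon ideal $(g_1,\ldots,g_{i-1}):g_i$ is generated by variables. We regard the zero ideal as generated by variables. For monomials $f,g$ we write $f:g=f/\gcd(f,g)$. The ideal $I:g$ is generated by the monomials $f:g$ with $f\in\G(I)$.

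For a monomial $m$, the \emph{restriction} $I|_m$ is the ideal generated by the elements of $\G(I)$ which divide $m$. Its minimal free resolution is the part of the resolution of $I$ whose multidegrees divide $m$, see \cite[Theorem 2.1]{GHP}. Hence $\reg I|_m\le\reg I$. By (\ref{eq:cl}), all restrictions of a componentwise linear ideal are componentwise linear.

Two monomials of degree $d$ are \emph{adjacent} if their least common multiple has degree $d+1$. The first lemma is well known, see \cite{BHZ}.

\begin{Lemma}\label{Lem:path}
Let $L$ be a monomial ideal and $m$ a monomial with $\reg L|_m\le d$. Then the monomials of degree $d$ in $L$ which divide $m$ form a connected graph under adjacency.
\end{Lemma}

\begin{proof}
Let $M$ be the set of these monomials. The syzygies of $(L|_m)_{\langle d\rangle}$ of multidegree $m$ form the space of vectors in $K^M$ with coordinate sum zero. This ideal has a linear resolution, so the space is spanned by the vectors $e_u-e_v$ with $u,v\in M$ adjacent. This means that the graph is connected.
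\end{proof}

\begin{Lemma}\label{Lem:socle}
Let $L$ be a monomial ideal, let $u\ne1$ be a monomial not in $L$, and let $U$ be the set of variables dividing $u$. Assume that $xu\in L$ for all $x\in U$. Let $h\in\G(L:u)$ be coprime to $u$, and put $m=uh\prod_{x\in U}x$. Then
$$
\reg L|_m\ \ge\ \deg u+\deg h.
$$
\end{Lemma}

\begin{proof}
Let $H$ be the set of variables dividing $h$. It is not empty, because $u\notin L$. Consider the simplicial complex
$$
\Delta=\Big\{F\subseteq U\cup H\ :\ m\Big/\prod_{x\in F}x\ \in L\Big\}.
$$
By \cite[Theorem 1.34]{MS}, we have $\beta_{i,m}(L|_m)=\dim_K\widetilde H_{i-1}(\Delta;K)$.

If $F$ misses some $x\in U$, then $F\in\Delta$, since $xu\in L$. If $F\supseteq U$, then $F\in\Delta$ exactly when $F=U$, since $h$ is a minimal generator of $L:u$. The faces of the first kind form a cone, with any element of $H$ as apex. So $\Delta$ is a cone with one cell of dimension $|U|-1$ attached, and $\beta_{|U|,m}(L|_m)\ne0$. Finally, $\deg m-|U|=\deg u+\deg h$.
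\end{proof}

A graph is \emph{chordal} if it has no induced cycle of length at least four. A graph $G$ is \emph{cochordal} if its complement $G^c$ is chordal. Let $C_k$ be a cycle on $k\ge4$ of the variables. A \emph{weighted anticycle} is an ideal obtained from $I(C_k^c)$ by substituting $y^e$ for one of its variables $y$, where $e\ge1$.

\begin{Lemma}\label{Lem:anticycle}
A weighted anticycle is not componentwise linear.
\end{Lemma}

\begin{proof}
The ideal $I(C_k^c)$ is the Stanley--Reisner ideal of a circle. By Hochster's formula, it has a nonzero $(k-3)$rd Betti number whose multidegree is the product of its $k$ variables. The substitution $y\mapsto y^e$ is flat, so it preserves the minimal free resolution, and it moves this Betti number to total degree $k+e-1$. The weighted anticycle therefore has regularity at least $e+2$. It is generated in degrees at most $e+1$, so (\ref{eq:cl}) applies.
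\end{proof}

For a vertex $y$ of a graph $A$, we denote by $N_A(y)$ its set of neighbors, and we put $N_A[y]=N_A(y)\cup\{y\}$. The vertex $y$ is \emph{simplicial} if $N_A[y]$ is a clique. For a set of vertices $Y$, we denote by $N_A(Y)$ the set of vertices outside $Y$ which have a neighbor in $Y$. We use Dirac's theorem \cite{Di} in the following standard form.

\begin{Lemma}\label{Lem:dirac}
Let $A$ be a chordal graph.
\begin{enumerate}
\item[(a)] If $Y\ne\emptyset$ and $N_A(Y)$ is a clique, then $Y$ contains a simplicial vertex of $A$.
\item[(b)] If $Y$ is a connected component of $A\setminus N_A[y]$, then $N_A(Y)$ is a clique contained in $N_A(y)$. In particular, $Y$ contains a simplicial vertex of $A$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) By \cite{Di}, the graph induced on $Y\cup N_A(Y)$ is complete or has two nonadjacent simplicial vertices. In both cases it has a simplicial vertex in $Y$. This vertex has no further neighbors in $A$.

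(b) The inclusion is clear. If $a,b\in N_A(Y)$ were distinct and nonadjacent, a shortest path from $a$ to $b$ through $Y$ would form, together with $y$, an induced cycle of length at least four.
\end{proof}

\section{Linear quotients of support-two ideals}\label{sec2}

The goal of this section is the following theorem.

\begin{Theorem}\label{Thm:main}
For a support-two ideal $I$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $I$ is componentwise linear.
\item[(b)] $I$ has linear quotients.
\item[(c)] $I|_m$ is componentwise linear for every monomial $m$ involving at most four variables, and no restriction of $I$ is a weighted anticycle.
\end{enumerate}
\end{Theorem}

We build the order of the generators one element at a time. The next proposition shows that in degrees at least three this process never gets stuck.

\begin{Proposition}\label{Prop:step}
Let $I$ be a support-two ideal which contains no variable and satisfies condition \textup{(c)}. Let $d\ge3$, and let $J$ be a monomial ideal with
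$$
\G(I_{\le d-1})\subseteq\G(J)\subsetneq\G(I_{\le d})\qquad\text{and}\qquad\reg J\le d.
$$
Then $J:g$ is generated by variables for some $g\in\G(I_{\le d})\setminus\G(J)$.
\end{Proposition}

\begin{proof}
Put $L=I_{\le d}$. By (c) and (\ref{eq:cl}), we have $\reg L|_m\le d$ whenever $m$ involves at most four variables. We call the elements of $\G(L)\setminus\G(J)$ \emph{new}. A monomial of degree $d$ in $L$ is new if and only if it is not in $J$. In particular, it lies in $J$ if it involves three variables.

We say that a new monomial $g$ \emph{covers} $f\in\G(J)$ if there is a variable $x$ dividing $f:g$ such that $xg\in J$. We must find a new monomial which covers every element of $\G(J)$. We begin with two observations.

\medskip
(i) \emph{Suppose that a new monomial $g$ does not cover $f\in\G(J)$. Then there are distinct new monomials $g=g_0,g_1,\ldots,g_k$ dividing $\lcm(f,g)$, with $k\ge1$ and consecutive ones adjacent, and there is a variable $x$ such that $xg_k$ lies in $J$ and divides $\lcm(f,g)$.}

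\smallskip
Indeed, $m=\lcm(f,g)$ involves at most four variables. Lemma \ref{Lem:path} gives a path from $g$ to a multiple of $f$ of degree $d$, consisting of divisors of $m$ in $L$. Let $g_k$ be the monomial just before the path first enters $J$, and let $xg_k$ be its least common multiple with the next one. If $k=0$, then $x$ divides $m/g=f:g$, and $g$ covers $f$. So $k\ge1$.

\medskip
(ii) \emph{Let $u=y^az^b\notin L$, where $y\ne z$, $a,b\ge1$ and $a+b=d-1$, and suppose that $yu,zu\in L$. Let $W(u)$ be the set of variables $x\ne y,z$ with $xu\in J$. Then every monomial of $L$ is divisible by $y^{a+1}$, by $z^{b+1}$, or by a variable in $W(u)$.}

\smallskip
Indeed, suppose that $h\in\G(L:u)$ has degree at least two. Then $h$ is coprime to $u$. It involves at most two variables, since it divides an element of $\G(L)$. Lemma \ref{Lem:socle} now gives a restriction of $L$ to at most four variables with regularity at least $d+1$, which is impossible. So $L:u$ is generated by variables. If $x\ne y,z$ is one of them, then $xu$ involves three variables and lies in $J$. Hence $L:u=(y,z,W(u))$, and (ii) follows.

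\medskip
\textsc{Case 1.} There is a monomial $u=y^az^b$, with $y\ne z$ and $a,b\ge1$, such that $yu$ and $zu$ are both new.

\smallskip
For each such $u$, let $J_u$ be the ideal generated by the elements of $\G(J)$ which involve no variable of $W(u)$. The other elements of $\G(J)$ are covered both by $yu$ and by $zu$. We claim that
\begin{equation}\label{eq:side}
J_u\subseteq(y^{a+1})\qquad\text{or}\qquad J_u\subseteq(z^{b+1}).
\end{equation}
Otherwise, by (ii), there are $f,f'\in\G(J_u)$ with $y^{a+1}\mid f$ and $z^{b+1}\mid f'$. Put $m=\lcm(f,f')$. Every monomial of degree $d$ in $J$ which divides $m$ is divisible by exactly one of $y^{a+1}$ and $z^{b+1}$. This follows from (ii) and the equality $(a+1)+(b+1)=d+1$. Both kinds occur, and $\reg J|_m\le d$. So by Lemma \ref{Lem:path}, two monomials of different kinds are adjacent. Their least common multiple is $y^{a+1}z^{b+1}$, and hence they are $yu$ and $zu$. But these do not lie in $J$. This proves (\ref{eq:side}).

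By symmetry, we may assume that $J_u\subseteq(y^{a+1})$. Keep $y$ and $z$ fixed. Among all $u$ as above which satisfy this inclusion, choose the one with the largest $a$. We show that $g=yu=y^{a+1}z^b$ covers every $f\in\G(J)$.

Suppose that $f$ is not covered. Then $f\in J_u$, so $y^{a+1}\mid f$ and $z^{b+1}\nmid f$. By (i), there is a new monomial $g_1=xg/x'$, where $x\ne x'$ are variables and $x$ divides $f:g$. In particular, $x\ne z$. If $b=1$, then $f$ is divisible by $y^{d-1}x$ and has degree at most $d$. So $f=y^{d-1}x$, which divides $xg$, and $f$ is covered. Hence $b\ge2$. Now $g_1$ is divisible by $yz$ and involves at most two variables. Therefore $x=y$, $x'=z$ and $y^{a+2}\mid f$.

Put $u'=y^{a+1}z^{b-1}$. Both $yu'=g_1$ and $zu'=g$ are new. Since $g$ does not cover $f$, we have $f\in J_{u'}$. Since $y^{a+2}\mid f$ and $\deg f\le d$, we have $z^b\nmid f$. So (\ref{eq:side}), applied to $u'$, gives $J_{u'}\subseteq(y^{a+2})$. This contradicts the choice of $a$.

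\medskip
\textsc{Case 2.} There is no monomial $u$ as in Case 1.

\smallskip
If no two new monomials are adjacent, then by (i) any new monomial covers all of $\G(J)$. So assume that there is an adjacent pair. The greatest common divisor of any such pair is the $(d-1)$st power of a variable, because otherwise we would be in Case 1. Fix one such power $y^{d-1}$, and consider the sets of variables
$$
Z=\{z\ne y:\ y^{d-1}z\text{ is new}\},\qquad P=\{x\ne y:\ y^{d-1}x\in J\}.
$$
They are disjoint, and $Z\ne\emptyset$. Since $2(d-1)>d$, a new monomial adjacent to a new multiple of $y^{d-1}$ is again a multiple of $y^{d-1}$.

Suppose first that $y^{d-1}z^2\in J$ for some $z\in Z$. Put $g=y^{d-1}z$ and $u=y^{d-2}z$. An element of $\G(J)$ which divides $zg$ does not divide $g$, and it has degree at most $d$. So it has the form $y^ez^2$ with $e\le d-2$. Thus $zu\in J$, and (ii) applies to $u$. Let $f\in\G(J)$. If $f$ is divisible by $z^2$ or by a variable of $W(u)$, then $g$ covers $f$. Otherwise $y^{d-1}\mid f$. Then $f=y^{d-1}x$ for a variable $x\ne z$, so $f:g=x$, and again $g$ covers $f$.

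We may therefore assume that
\begin{equation}\label{eq:noloop}
y^{d-1}z^2\notin J\qquad\text{for all }z\in Z.
\end{equation}
Let $\Gamma$ be the following graph on the variables outside $P$. The neighbors of $y$ are the elements of $Z$, and two distinct vertices $x,x'\ne y$ are joined if $xx'\in I$.

We claim that $\Gamma$ is cochordal. Let $X$ be a set of at least four vertices, and let $m$ be their product, with $y$ replaced by $y^{d-1}$ if $y\in X$. An element of $\G(I|_m)$ which involves $y$ divides $y^{d-1}x$ for some $x\in X\setminus\{y\}$. It lies in $L$, and it does not lie in $J$ because $x\notin P$. So it is new and equals $y^{d-1}x$. The other elements of $\G(I|_m)$ are squarefree quadrics. Thus $I|_m$ is the edge ideal of $\Gamma[X]$ with $y^{d-1}$ substituted for $y$. By (c), the graph $\Gamma[X]$ is not the complement of a cycle, as claimed.

Since $Z\ne\emptyset$, Lemma \ref{Lem:dirac}(b) gives a simplicial vertex $z$ of $\Gamma^c$ which lies in $Z$. We show that $g=y^{d-1}z$ covers every $f\in\G(J)$.

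Suppose that $f$ is not covered. Then $f\ne y^d$, so $y^d\nmid\lcm(f,g)$. Also, no variable of $P$ divides $f$. Apply (i). The monomial $g_k$ has the form $y^{d-1}z'$ with $z'\in Z\setminus\{z\}$. We obtain a variable $x\ne y$ such that
$$
y^{d-1}z'x\in J\qquad\text{and}\qquad y^{d-1}z'x\ \mid\ \lcm(f,g).
$$
Hence $z'\mid f$. Moreover, $x=z$ or $x\mid f$, so $x\notin P$. By (\ref{eq:noloop}), we have $x\ne z'$. An element of $\G(J)$ dividing $y^{d-1}z'x$ involves at most two variables, and it divides neither $y^{d-1}z'$ nor $y^{d-1}x$. So it equals $z'x$.

If $x=z$, then $z'g\in J$ and $z'$ divides $f:g$, so $g$ covers $f$. If $x\ne z$, then $f=z'x$, and $\{z',x\}$ is an edge of $\Gamma$ avoiding $y$ and $z$. As $z$ is simplicial in $\Gamma^c$, one of $zz'$ and $zx$ lies in $I$, and hence in $J$. Again $g$ covers $f$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
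The implication (b)$\Rightarrow$(a) is \cite[Theorem 8.2.15]{HHBook}. The implication (a)$\Rightarrow$(c) follows from Lemma \ref{Lem:anticycle}, since componentwise linearity passes to restrictions.

(c)$\Rightarrow$(b). The variables contained in $I$ can be listed first. The remaining generators do not involve them, and they generate a restriction of $I$, which again satisfies (c). So we may assume that $I$ contains no variable.

We first treat $I_{\le2}$. Its polarization is the edge ideal of a graph $H$, in which each square $x^2\in I$ gives a pendant edge at $x$. Suppose that $H^c$ has an induced cycle of length $k\ge4$. If $k=4$, then $H$ contains two disjoint edges with no edge between them. Let $m$ be the least common multiple of the two corresponding quadrics. Then $\reg\,(I|_m)_{\le2}=3$, which contradicts (c). If $k\ge5$, then each vertex of the cycle has degree at least two in $H$, so it is one of the original variables. The restriction of $I$ to the product of these variables is $I(C_k^c)$, which also contradicts (c). Thus $H$ is cochordal. By \cite{Fr}, the ideal $I_{\le2}$ is zero or has a linear resolution. By \cite[Theorem 3.2]{HHZ}, it has linear quotients.

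Now suppose that $J$ has linear quotients and $\G(I_{\le d-1})\subseteq\G(J)\subsetneq\G(I_{\le d})$ for some $d\ge3$. Then $J$ is componentwise linear, so $\reg J\le d$. By Proposition \ref{Prop:step}, one more generator of degree $d$ can be appended to the order of $J$. Starting from $I_{\le2}$ and repeating this step, we exhaust $\G(I)$.
\end{proof}

\begin{Corollary}\label{Cor:field}
Let $I$ be a support-two ideal.
\begin{enumerate}
\item[(a)] Whether $I$ is componentwise linear does not depend on the field $K$.
\item[(b)] If $I_{\langle d\rangle}$ has linear quotients for every $d$, then $I$ has linear quotients.
\end{enumerate}
\end{Corollary}

\begin{proof}
Having linear quotients does not depend on $K$, which gives (a). The hypothesis of (b) implies that $I$ is componentwise linear.
\end{proof}

The projective plane mentioned in the introduction shows that Theorem \ref{Thm:main} does not extend to generators involving three variables.

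\section{Vertex splittings of edge ideals of weighted oriented graphs}\label{sec3}

We now turn to Conjecture \ref{ConjA}. Following \cite{MK,KNS}, \emph{vertex splittable} ideals are defined recursively. The zero ideal, the unit ideal and the principal monomial ideals are vertex splittable. So is every ideal $I=xI_1+I_2$, where $I_2\subseteq I_1$ are vertex splittable ideals whose generators do not involve the variable $x$, and $\G(I)=\G(xI_1)\sqcup\G(I_2)$.

A \emph{weighted oriented graph} $D$ consists of a simple graph $G$ on the variables, an orientation of each edge of $G$, and a positive integer $w(y)$ for each vertex $y$. Its edge ideal is
$$
I(D)=(zy^{w(y)}:\ z\to y\text{ is an arc of }D).
$$
The arc $z\to y$ has \emph{tail} $z$ and \emph{head} $y$. We call it \emph{light} if $w(y)=1$ and \emph{heavy} otherwise. Let $Q$ be the spanning subgraph of $G$ formed by the light arcs, so that $I(D)_{\le2}=I(Q)$. Two heavy arcs are \emph{linked} if some edge of $Q$ joins an end of one to an end of the other. The two arcs may have an end in common.

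\begin{Theorem}\label{Thm:oriented}
For a weighted oriented graph $D$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $I(D)$ is componentwise linear.
\item[(b)] $I(D)$ has linear quotients.
\item[(c)] $I(D)$ is vertex splittable.
\item[(d)] $G$ and $Q$ are cochordal, and any two heavy arcs with distinct heads are linked.
\end{enumerate}
\end{Theorem}

The main task is to find a splitting variable. We work in the graph $A=Q^c$. We call a vertex \emph{heavy} if it is the head of a heavy arc. For a heavy vertex $y$, let $Z_y$ be the set of tails of the arcs with head $y$. Every heavy arc is an edge of $A$. The heavy vertices form a clique of $A$, since a light arc has an end of weight one. The last requirement in (d) can be restated as follows:
\begin{equation}\label{eq:clique}
\text{all heavy arcs contained in a given clique of $A$ have the same head.}
\end{equation}

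\begin{Lemma}\label{Lem:star}
Assume \textup{(d)}. Let $y$ be a heavy vertex, and let $R$ be a connected component of $A[Z_y]$. Then $N_A(R)\cap N_A[y]$ is a clique of $A$.
\end{Lemma}

\begin{proof}
Suppose that $a$ and $b$ are distinct nonadjacent vertices of this set. They lie in $N_A(y)\setminus Z_y$. Take a shortest path $a,t_1,\ldots,t_k,b$ in $A$ with all $t_i\in R$. It is induced, and $k\ge1$.

Consider the edges of this path together with $\{y,a\}$ and $\{y,b\}$. Each of them lies in a triangle of $A$ which contains an arc $t_i\to y$, and none of them is an arc with head $y$. By (\ref{eq:clique}), none of them is a heavy arc. So they are all edges of $G^c$. The pairs $\{y,t_i\}$ are not edges of $G^c$, and $G^c$ is a subgraph of $A$. Hence $y,a,t_1,\ldots,t_k,b$ is an induced cycle of $G^c$ of length at least four, which contradicts (d).
\end{proof}

We call a vertex $x$ \emph{good} if it is simplicial in $A$, it is not heavy, and for every heavy arc $z\to y$ contained in $N_A[x]$ there is an arc $x\to y$.

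\begin{Lemma}\label{Lem:good}
If $D$ has at least one vertex and satisfies \textup{(d)}, then it has a good vertex.
\end{Lemma}

\begin{proof}
If there is no heavy arc, then every simplicial vertex of the chordal graph $A$ is good. So assume that there is a heavy arc, and suppose that no vertex is good.

A simplicial vertex $x$ which is the tail of a heavy arc $x\to y$ would be good. Indeed, by (\ref{eq:clique}), every heavy arc in $N_A[x]$ has head $y$, and in particular no heavy arc has head $x$. So no set $Z_y$ contains a simplicial vertex. By Lemmas \ref{Lem:dirac}(a) and \ref{Lem:star}, it follows that for each heavy vertex $y$,
\begin{equation}\label{eq:exit}
\text{every component of $A[Z_y]$ has a neighbor outside $N_A[y]$.}
\end{equation}

Consider the pairs $(y,Y)$ in which $y$ is heavy, $Y$ is a component of $A\setminus N_A[y]$, and $N_A(Y)$ meets $Z_y$. Such pairs exist by (\ref{eq:exit}). Choose one with $|Y|$ minimal. By Lemma \ref{Lem:dirac}(b), the set $C=N_A(Y)$ is a clique contained in $N_A(y)$, and $Y$ contains a simplicial vertex $x$.

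Since $x\notin N_A[y]$, the vertex $x$ is not heavy. As it is not good, there is a heavy arc $z'\to y'$ contained in $N_A[x]\subseteq Y\cup C$. The heavy vertex $y'$ lies in $N_A[y]$, so $y'\in C$ and $y'\ne y$. The clique $C\cup\{y\}$ contains $y'$, and it contains a heavy arc with head $y$. So (\ref{eq:clique}) gives $Z_{y'}\cap C=\emptyset$. Hence $z'\in Y$. The component $R'$ of $A[Z_{y'}]$ containing $z'$ is connected and avoids $C$, so $R'\subseteq Y$.

By (\ref{eq:exit}), the set $R'$ has a neighbor $s\notin N_A[y']$. Let $Y'$ be the component of $A\setminus N_A[y']$ containing $s$. Then $(y',Y')$ is one of the pairs under consideration. Since $C\subseteq N_A[y']$, the connected set $Y'$ avoids $C$. In particular $s\in Y$, and therefore $Y'\subseteq Y$. But $z'\in Y\setminus Y'$, which contradicts the minimality of $|Y|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:oriented}]
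The implications (c)$\Rightarrow$(b)$\Rightarrow$(a) hold for all monomial ideals.

(a)$\Rightarrow$(d). By \cite[Theorem 3.8]{KNS}, the underlying graph of a weighted oriented graph with componentwise linear edge ideal is cochordal. The graph $Q$ is cochordal by (\ref{eq:cl}) and \cite{Fr}.

Suppose that two heavy arcs with distinct heads are not linked, and let $D'$ be the subgraph of $D$ induced on their ends. All arcs of $D'$ are heavy. The ideal $I(D')$ is a restriction of $I(D)$, so it has linear quotients by Theorem \ref{Thm:main}. Take an order with linear quotients, and let $y'$ be the head of the first arc. Let $g=zy^{w(y)}$ be the first generator whose head $y$ is different from $y'$. Every earlier generator has the form $f=z'(y')^{w(y')}$. If $z\ne y'$, then $(y')^2$ divides $f:g$. If $z=y'$, then $z'\ne y$, because $D$ has no opposite arcs, and so $z'y'$ divides $f:g$. Thus the colon ideal at $g$ is nonzero and contains no variable, a contradiction.

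(d)$\Rightarrow$(c). We use induction on the number of vertices, and we may assume that $I(D)\ne0$. Let $x$ be a good vertex, which exists by Lemma \ref{Lem:good}. Since $x$ is not heavy, no minimal generator is divisible by $x^2$. Hence $I(D)=xI_1+I_2$ and $\G(I(D))=\G(xI_1)\sqcup\G(I_2)$, where
$$
I_1=(N_Q(x))+(y^{w(y)}:\ x\to y\text{ is a heavy arc}),\qquad I_2=I(D\setminus x).
$$

Condition (d) passes to $D\setminus x$, so $I_2$ is vertex splittable. By (\ref{eq:clique}), applied to the clique $N_A[x]$, at most one heavy arc has tail $x$. So $I_1$ is generated by variables and at most one power of a further variable. Splitting off the variables one at a time shows that $I_1$ is vertex splittable.

It remains to check that $I_2\subseteq I_1$. Let $z\to y$ be an arc of $D\setminus x$. If one of its ends lies in $N_Q(x)$, then $zy^{w(y)}\in I_1$. Otherwise the arc is contained in the clique $N_A[x]$, so it is heavy. Since $x$ is good, there is an arc $x\to y$. Thus $y^{w(y)}\in I_1$, as required.
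\end{proof}

\begin{Corollary}
Conjecture \ref{ConjA} holds. Moreover, whether $I(D)$ is componentwise linear depends only on the oriented graph and on the set of vertices of weight one.
\end{Corollary}

\begin{proof}
Condition (d) of Theorem \ref{Thm:oriented} involves only these data.
\end{proof}

\begin{Remark}
\rm In (d) it is enough to consider pairs of heavy arcs with a common end. Indeed, suppose that $G$ is cochordal and that two disjoint heavy arcs are not linked. Some arc joins them, and it must be heavy. Its head differs from the head of at least one of the two arcs, and it is linked to neither of them. So the last requirement in (d) amounts to excluding four induced subgraphs on three vertices, with all arcs heavy: the directed path, two arcs with a common tail, and the two oriented triangles. These are the obstructions found in \cite[Corollary 3.4]{KNS}. Theorem \ref{Thm:oriented} shows that there are no others when $G$ and $Q$ are cochordal.
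\end{Remark}

The last example shows that vertex splittability cannot be added to the conditions of Theorem \ref{Thm:main}.

\begin{Example}\label{Ex:digon}
\rm Let
$$
I=(x_1x_2,\ x_1x_4,\ x_2x_3,\ x_3^2x_4,\ x_3x_4^2,\ x_3^2x_5,\ x_4^2x_6).
$$
This is the edge ideal of a weighted directed graph with $w(x_3)=w(x_4)=2$, whose only opposite arcs are $x_3\to x_4$ and $x_4\to x_3$. In the displayed order, the successive colon ideals are
$$
(x_2),\quad(x_1),\quad(x_1,x_2),\quad(x_1,x_2,x_3),\quad(x_2,x_4),\quad(x_1,x_3).
$$
So $I$ has linear quotients. For each $i$, write $I=x_iI_1+I_2$ by separating the generators divisible by $x_i$ from the others. Then $I_2\not\subseteq I_1$. An element of $I_2\setminus I_1$ is $x_3^2x_5$ for $i=1$, $x_4^2x_6$ for $i=2$, $x_1x_4$ for $i=3$, $x_2x_3$ for $i=4$, and $x_1x_2$ for $i=5,6$. Hence $I$ is not vertex splittable, even if $I_1$ is allowed to involve the splitting variable.
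\end{Example}

\end{document}
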